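\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Poi}{\mathrm{Poi}}

\title{Linear Dependence in Random Ribbon Matrices:\\ Poisson Approximation and the Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each row of a ribbon matrix over a finite field consists of one randomly placed block of $w$ random entries. We determine the probability that the rows are linearly dependent, which governs the failure rate of ribbon filters and of random band oblivious key-value stores. We give an explicit upper bound for every load below one, and a Poisson approximation whose relative error is controlled uniformly as the load tends to one. With $m$ positions and $(1-\eps)m$ rows, where $\eps\to0$ and $\eps^2m\to\infty$, the critical width is asymptotic to $\log(\eps^2m)/(2\eps)$ and the transition has a Gumbel profile.
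\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 60F05, 60B20; secondary 60K25, 68P05.

\noindent\textbf{Keywords:} Poisson approximation, relative error, random matrix, finite field, ribbon filter, oblivious key-value store, sharp threshold.

\section{Introduction}

Let $\F_q$ be the field with $q$ elements, and consider $n$ independent random row vectors in $\F_q^{m+w-1}$. Each row has a starting position $j$, uniform on $\{1,\dots,m\}$. Its entries in columns $j,\dots,j+w-1$ are independent and uniform, and its other entries are zero. The resulting matrix is called a ribbon matrix of width $w$ and load $\alpha=n/m=1-\eps$. We study
\begin{equation}\label{pnm}
p_{n,m}=\P(\text{the $n$ rows are linearly dependent}).
\end{equation}

\citet{DW19} used these matrices to store a function on $n$ keys. Each key is hashed to a row, and one stores a solution of the linear system whose right-hand side lists the function values. The space overhead is about $\eps$, the cost of a query grows with $w$, and $p_{n,m}$ is the probability that the system is not solvable for every right-hand side. The construction is the basis of the ribbon filter of \citet{DiW21}, which is implemented in RocksDB, and of the oblivious key-value store of \citet{BPSY23}, which is used for private set intersection.

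For fixed $\eps$, \citet{DW19} proved that some $w=O(\eps^{-1}\log n)$ makes \eqref{pnm} tend to zero, by comparing Gaussian elimination with an M/D/1 queue. See \citet{DHSW22} and \citet{DDHSW26} for later accounts and for variants of the construction. In cryptographic applications the failure probability has to be as small as $2^{-40}$. The asymptotic bounds do not supply usable widths for this purpose, and \citet{BPSY23} chose theirs by extrapolating simulated failure rates. For square matrices with a deterministic band, a phase transition at width $\log_qn$ ($q$ prime) was found by \citet{Me24}, but that model has no fluctuations in the local density of rows. To our knowledge, the sharp threshold for \eqref{pnm}, its limit in the critical window, and its asymptotic value when it is small have not been determined.

In this paper we answer these three questions over every finite field. We define an explicit quantity $\lambda$ and show that $p_{n,m}$ equals $1-e^{-\lambda}$ with vanishing relative error whenever $\eps^{-1}\ll w\ll m^{1/2}$ and $\alpha$ stays away from zero. This range contains the threshold as soon as $\eps^2m\to\infty$. The exponential rate of $\lambda$ in $w$ changes form at the load $\log q/(q-1)$. We do not compute the constants in the error terms. For choosing parameters in practice we give a separate upper bound, which contains no unspecified constant and no restriction on $w$.

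Section 2 states the results and gives examples. In Section 3 we describe the particle system formed by the pivots of Gaussian elimination, and use it to prove the results. Section 4 lists some questions that remain.

\section{Main results}

Throughout, $t=1/q$ and $(t)_k=\prod_{i=1}^k(1-t^i)$ for $0\le k\le\infty$. Logarithms are natural. In ribbon filters the first entry of each block is usually set to $1$. We treat both versions, and write $\omega$ for the probability that this entry is zero. Thus $\omega=t$ if the entry is uniform, and $\omega=0$ if it is set to $1$.

\subsection{Independent numbers of rows}

Suppose first that $A_j$ rows start at position $j$, where $A_1,\dots,A_m$ are independent and identically distributed with mean $\alpha=1-\eps\in(0,1)$. Two families of distributions are allowed.
\begin{itemize}
\item[] \emph{Case 1:} $A_1$ is Poisson.
\item[] \emph{Case 2:} $A_1$ is binomial with a fixed number $\nu\ge2$ of trials.
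\end{itemize}
Let $P_m$ be the probability that the rows are linearly dependent.

Let $a(z)=\E z^{A_1}$, and let $\zeta$ be the root of $a(z)=z$ in $(1,\infty)$. Put
\[
f(z)=\sum_{k\ge0}\P(A_1>k)z^k,\qquad g(z)=\frac1{1-f(z)}=\frac{1-z}{a(z)-z},\qquad B(z)=a(\omega z)g(z).
\]
Then $B(0)=1$ and $g(1)=1/\eps$. Define two power series with nonnegative coefficients by
\begin{equation}\label{products}
\Pi(z)=\sum_{d\ge0}\pi_dz^d=\pi_0\prod_{i\ge0}B(t^iz),\qquad
V(z)=\sum_{k\ge0}v_kz^k=v_0\prod_{i\ge0}\frac{a(t^iz)}{a(t^iz)-t^iz},
\end{equation}
where $\pi_0$ and $v_0$ are fixed by $\Pi(1)=1$ and $V(t)=\eps/(t)_\infty$. Finally, let
\begin{equation}\label{rho}
\rho=(t)_{w-1}\sum_{d=1}^w\pi_d(1-t^d)\,t^{w-d}v_{w-d},\qquad
\lambda=m\rho,\qquad
b=1-(t)_w\sum_{d=0}^w\pi_dv_{w-d}.
\end{equation}
The number $\rho$ will be the rate per position at which clumps of dependent rows occur, and $b$ is a boundary correction.

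\begin{theorem}\label{t1}
\emph{(a)} For all $m,w\ge1$ and $0<\alpha<1$,
\begin{equation}\label{t1a}
P_m\le\lambda+b.
\end{equation}
\emph{(b)} Let $0<\alpha_0\le\alpha<1$ and $\eps w\ge1$. There are constants $C,c>0$, depending only on $q$, $\alpha_0$ and (in Case 2) $\nu$, such that $0\le b\le C\lambda w/(\eps m)$ and
\begin{equation}\label{t1b}
\big|P_m-(1-e^{-\lambda})\big|\le C\Big(e^{-c\eps w}+\frac{w}{\eps m}\Big)(\lambda\wedge1).
\end{equation}
\end{theorem}

The next theorem evaluates $\rho$ for large $w$. Let
\begin{equation}\label{K}
\gamma=\frac{\zeta-1}{\zeta(a'(\zeta)-1)},\qquad
K=\gamma\eps^2\,\frac{a(\omega\zeta)}{a(\omega)}\,\frac{\Pi(t\zeta)}{\Pi(t)}\,\frac{V(t\zeta)}{V(t)},
\end{equation}
where $K$ is defined only if $\zeta<q$.

\begin{theorem}\label{t2}
For fixed $\alpha$, as $w\to\infty$,
\begin{equation}\label{t2a}
\rho\sim
\begin{cases}
K\zeta^{-w},&\zeta<q,\\
\gamma\,a(\omega q)\,w\,q^{-w},&\zeta=q,\\
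(B(q)-1)\,q^{-w},&\zeta>q.
\end{cases}
\end{equation}
For any $\zeta_1\in(1,q)$, the first line holds uniformly over all $\alpha<1$ with $\zeta\le\zeta_1$. Moreover, $K\sim2\eps^2/a''(1)$ as $\eps\to0$.
\end{theorem}

\begin{remark}
The products \eqref{products} satisfy
\begin{equation}\label{fe}
\Pi(z)=B(z)\Pi(tz),\qquad V(z)=\frac{a(z)}{a(z)-z}V(tz).
\end{equation}
Comparing coefficients gives recursions for $\pi_d$ and $v_k$. Hence $\lambda$ and $b$ can be computed with $O(w^2)$ arithmetic operations, once the geometrically convergent products for $\pi_0$ and $v_0$ have been evaluated.
\end{remark}

\begin{remark}\label{rscan}
If $\ell$ consecutive positions receive at least $\ell+w$ rows, these rows lie in $\ell+w-1$ columns and are dependent. With $S_j=\sum_{i\le j}(A_i-1)$, this is the event
\begin{equation}\label{scan}
\max_{0\le i<j\le m}(S_j-S_i)\ge w.
\end{equation}
The extreme value theory of this maximum goes back to \citet{Ig72}. For a fixed increment distribution, \citet[Theorem 2.2]{FS16} gave a Poisson approximation to \eqref{scan} with relative error. Its rate per position is $\gamma\eps^2\zeta^{-w}$, which is \eqref{t2a} with $t$ formally set to zero. Over a finite field, \eqref{scan} does not give the right answer. If $\zeta<q$, it has the correct exponent but too small a constant. If $\zeta>q$, it has the wrong exponent. In Case 1, $\zeta=q$ corresponds to $\alpha=\log q/(q-1)$.
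\end{remark}

\begin{example}
Let exactly $\nu$ rows start at each position, and take the transposed matrix as the parity-check matrix of a code of length $\nu m$. This is a terminated random time-varying convolutional code of design rate $1-1/\nu$. Erase the symbols independently with probability $\alpha/\nu$. The codeword can be recovered if and only if the rows of the erased symbols are independent. Thus $P_m$ in Case 2 is the average block erasure probability of the ensemble. Error exponents for random convolutional codes are classical \citep{Vi67}; Theorems \ref{t1} and \ref{t2} give the prefactor for this ensemble. For $q=\nu=2$, the change of regime occurs at erasure probability $\sqrt2-1$, where the cutoff rate of the channel is $1/2$.
\end{example}

\subsection{A fixed number of rows}

We now return to \eqref{pnm}. In this subsection $\lambda$, $b$ and $\zeta$ are those of Case 1 with $\alpha=n/m$. In particular $\log\zeta=\alpha(\zeta-1)$, so that $\log\zeta=2\eps+O(\eps^2)$ as $\eps\to0$.

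\begin{theorem}\label{t3}
\emph{(a)} For all $1\le n<m$ and $w\ge1$,
\begin{equation}\label{t3a}
p_{n,m}\le2(\lambda+b).
\end{equation}
\emph{(b)} Let $0<\alpha_0\le\alpha<1$, $\eps w\ge1$ and $\delta:=w/\sqrt m\le1/2$. There are constants $C,c>0$, depending only on $q$ and $\alpha_0$, such that
\begin{equation}\label{t3b}
\big|p_{n,m}-(1-e^{-\lambda})\big|\le C\Big(e^{-c\eps w}+\delta\sqrt{\log(1/\delta)}\Big)(\lambda\wedge1).
\end{equation}
\end{theorem}

At a fixed load, \eqref{t3b} and \eqref{t2a} describe the whole critical window. The following corollary gives the location of the threshold, and the form that the transition takes when the overhead tends to zero.

\begin{corollary}\label{c1}
Let $q$ be fixed and $m\to\infty$.
\begin{itemize}
\item[\emph{(i)}] Suppose $n/m$ converges to a limit in $(0,1)$, and let $w_*=\log m/\log(\zeta\wedge q)$. Then $p_{n,m}\to1$ if $\limsup w/w_*<1$, and $p_{n,m}\to0$ if $\liminf w/w_*>1$.
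\item[\emph{(ii)}] Suppose $\eps\to0$, $\eps^2m\to\infty$ and $w\log\zeta-\log(2\eps^2m)\to x\in[-\infty,\infty]$. Then
\[
1-p_{n,m}\to\exp(-e^{-x}).
\]
\item[\emph{(iii)}] Generate rows one at a time, and let $n^*$ be the largest $n$ for which the first $n$ rows are independent. Let $\Lambda=\log(m/w^2)$. If $\Lambda\to\infty$ and $\Lambda^2/w\to0$, then for every real $x$,
\[
\P\Big(1-\frac{n^*}{m}\le\frac{\Lambda+2\log\Lambda-\log2+x}{2w}\Big)\to\exp(-e^{-x}).
\]
\end{itemize}
\end{corollary}

The next two examples evaluate the leading term $mK\zeta^{-w}$. They are illustrations and are not used in the proofs.

\begin{example}
For a binary ribbon with $n=10^6$ and $w=128$, \citet{DHSW22} report that a construction success rate of $50\%$ requires an overhead of about $3.3\%$. This overhead corresponds to $\alpha=0.968$. With $q=2$ and $\omega=0$ we find $\zeta\approx1.0668$, $K\approx0.00274$ and $\exp(-mK\zeta^{-w})\approx0.49$. The event \eqref{scan} alone would give $0.60$.
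\end{example}

\begin{example}
For an oblivious key-value store, take $q=2$, $\omega=1/2$, $n=2^{20}$ and $\alpha=0.95$. Then $\zeta\approx1.1071$, $K\approx0.00871$ and
\[
mK\zeta^{-w}\approx2^{\,13.23-0.14676\,w}.
\]
This falls below $2^{-40}$ at $w=363$, and the factor $2$ in \eqref{t3a} costs about seven more columns. A guaranteed width is obtained by evaluating \eqref{rho} in \eqref{t3a}.
\end{example}

\section{Proofs}

Our main tool is a particle system on $\{0,1,2,\dots\}$. For $\omega=t$ it is the coin-flipping Robin Hood hashing of \citet{DW19}, viewed from the current column. Its state $Y_j$ is a finite set of occupied sites. In step $j\ge1$, $A_j$ particles are added to $Y_{j-1}$ one after another. If site $0$ is free, a particle takes it with probability $1-\omega$. A particle that does not take site $0$ takes the $k$th smallest free positive site with probability $(1-t)t^{k-1}$. At the end of the step, site $0$ is deleted and all other sites are moved down by one. The result is $Y_j$.

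A particle \emph{overflows} if it takes a site $\ge w$. Let $T$ be the first step in which an overflow occurs. The process continues after $T$, and its dynamics do not depend on $w$. We write $N_j=|Y_j|$, and $[k,l]$ denotes an interval of integers.

\begin{lemma}\label{lpivot}
Given $A_1,\dots,A_m$, and for any $Y_0\subset[0,w-1]$, the probability that the rows are dependent is at most the probability that $T\le m$. Equality holds if $Y_0=\emptyset$.
\end{lemma}

\begin{proof}
Begin with the unit vectors $e_{1+y}$, $y\in Y_0$, and add the rows in order of their starting positions. Call a column a pivot if it is the first nonzero column of some vector in the current span. Suppose that no dependence has occurred, and that the next row $X$ starts at $j$. The vectors of the span that vanish before column $j$ form a subspace $S$ supported on $[j,j+w-1]$, and $X$ lies in the span if and only if $X\in S$.

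There is a unique $X'\in X+S$ that vanishes at all pivots. At a non-pivot column, $X'$ differs from $X$ by a linear function of the entries of $X$ at pivots to the left of that column. Hence the entries of $X'$ at the non-pivot columns of $[j,j+w-1]$ are independent. Those beyond $j$ are uniform, and if $j$ is not a pivot, the entry at $j$ is zero with probability $\omega$. If $X'=0$, a dependence occurs. Otherwise the first nonzero column of $X'$ is the new pivot.

Identify column $j+y$ with site $y$. The pivots then evolve as the occupied sites do, and the first dependence corresponds to the first overflow. Removing the unit vectors cannot create a dependence.
\end{proof}

For $d\ge0$, define a measure on sets $Y$ of $d$ sites by
\[
G_d(Y)=(t)_d\,t^{\sum_{y\in Y}y-d(d-1)/2}.
\]
This is the equilibrium law of the juggler's exclusion process of \citet{LV12}, who established the two invariance properties used in the next proof. Its interpretation as a distribution of pivots appears in \citet{Kn16}.

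\begin{lemma}\label{lgibbs}
Each $G_d$ is a probability measure, and
\begin{equation}\label{inside}
G_d(Y\subset[0,l-1])=\frac{(t)_l}{(t)_{l-d}},\qquad G_d(Y\subset[1,l])=t^d\frac{(t)_l}{(t)_{l-d}},\qquad d\le l.
\end{equation}
Suppose the law of $Y_0$ is a mixture of the $G_d$. Then, given $N_0,\dots,N_j$, the set $Y_j$ has law $G_{N_j}$. The sequence $(N_j)$ is a Markov chain, which can be realized as
\begin{equation}\label{chain}
N_j=N_{j-1}+A_j-1+\I\{U_j<t^{N_{j-1}}\omega^{A_j}\}
\end{equation}
with independent uniform variables $U_j$ on $(0,1)$ and $0^0=1$. The chain is positive recurrent, with stationary law $\pi=(\pi_d)$.
\end{lemma}

\begin{proof}
Take a set with law $G_d$, and add its $k$th smallest free site with probability $(1-t)t^{k-1}$. The result equals $Y=\{y_0<\dots<y_d\}$ with probability
\[
\sum_{i=0}^dG_d(Y\setminus\{y_i\})(1-t)t^{y_i-i}
=(t)_d\,t^{\sum_iy_i-d(d+1)/2}(1-t)\sum_{i=0}^dt^{d-i}=G_{d+1}(Y).
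\]
So $G_d$ is the law obtained from the empty set by $d$ such insertions. This gives the first formula in \eqref{inside}. Directly from the definition,
\[
G_d(Y+1)=t^dG_d(Y),\qquad G_d(\{0\}\cup(Y+1))=(1-t^d)G_{d-1}(Y),
\]
which gives the second.

These identities show that under $G_d$, site $0$ is free with probability $t^d$. They also show that the configuration on the positive sites, moved down by one, has law $G_d$ if site $0$ is free and $G_{d-1}$ if it is occupied. Given the state of site $0$, the number of arrivals and their decisions at site $0$ are independent of that configuration. Each particle sent to a positive site turns $G_k$ into $G_{k+1}$. Site $0$ is free when it is deleted with probability $t^d\omega^{A_j}$, given $A_j$. Induction on $j$ gives the conditional law of $Y_j$ and \eqref{chain}.

By \eqref{chain}, $\E(z^{N_1}\mid N_0=d)=z^{d-1}a(z)+(1-1/z)(tz)^da(\omega z)$. Stationarity of $\pi$ is therefore equivalent to the first equation in \eqref{fe}. The chain is irreducible, so it is positive recurrent.
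\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Below, $C$ and $c$ are positive constants with the dependence allowed in the theorem, and their values can change from line to line. We write $X\asymp X'$ if $cX'\le X\le CX'$, and $[z^k]$ extracts a coefficient. We give the main argument first, followed by the five lemmas on which it rests.

Overflows occur in clumps. In their treatment of \eqref{scan}, \citet{FS16} count each clump once by attaching it to the local minimum from which the random walk climbs. Here the part of a local minimum is played by a time at which site $0$ is free, and a martingale supplies the weight of each such time.

\begin{proof}[Proof of Theorem \ref{t1}]
For $k\ge0$, define
\[
u(k)=(t)_kv_k,\qquad x_k=[z^k](B(z)-1)V(tz),\qquad s_k=\sum_{i=0}^k\zeta^{-i}t^{k-i},
\]
and let $u(k)=v_k=x_k=0$ for $k<0$. Put $\eta=s_w$. For a set $Y$ with $|Y|=d$, let
\[
\Xi(Y)=(t)_{w-d-1}\,x_{w-d}\quad\text{if }Y\subset[1,w-1],\qquad \Xi(Y)=0\quad\text{otherwise}.
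\]
By Lemma \ref{lcoef}, $0\le u\le1$ and $\Xi\ge0$. By \eqref{inside}, the mean of $\Xi$ under $G_d$ is
\[
\psi(d)=(t)_{w-1}t^dx_{w-d}.
\]
Since $\Pi(tz)(B(z)-1)=\Pi(z)-\Pi(tz)$, we have
\begin{equation}\label{mean}
\sum_d\pi_d\psi(d)=(t)_{w-1}[z^w](\Pi(z)-\Pi(tz))V(tz)=\rho.
\end{equation}
Let $E_j=\{Y_0\subset[0,w-1],\ T>j\}$ and $M_j=u(w-N_j)\I_{E_j}$. On $E_j$ we have $Y_j\subset[0,w-1]$. Lemma \ref{lstep} then shows that
\begin{equation}\label{mart}
M_j+\sum_{0\le i<j}\Xi(Y_i)\I_{E_i}\quad\text{is a martingale.}
\end{equation}

For part (a), give $Y_0$ the law $\sum_d\pi_dG_d$. By Lemma \ref{lgibbs}, every $Y_j$ has this law. By \eqref{inside} and \eqref{rho}, $\E M_0=1-b$. Using Lemma \ref{lpivot}, \eqref{mart} and \eqref{mean},
\[
1-P_m\ge\P(E_m)\ge\E M_m\ge1-b-m\rho.
\]

For part (b), take $Y_0=\emptyset$, so that $P_m=\P(T\le m)$. Lemma \ref{lcoef} gives
\begin{equation}\label{sizes}
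\rho\asymp\eps^2\eta,\qquad \eta\le Ce^{-c\eps w},\qquad u(w)\ge c,\qquad 0\le b\le C\eps w\eta.
\end{equation}
This proves the assertion about $b$. The visits of $(Y_j)$ to $\emptyset$ cut the process into independent, identically distributed cycles. Call a cycle \emph{bad} if it contains an overflow. Let $\tau$ be the length of the first cycle, let $F=\{T\le\tau\}$, and put
\[
\mu=\E\tau=1/\pi_0\asymp1/\eps,\qquad r=\P(F)/\mu.
\]
Let $L\ge0$ be the time of the visit to $\emptyset$ that begins the first bad cycle. Then $L<T$.

We first compare $T$ with $L$. Let $\sigma_m=\min\{j\ge m:N_j=0\}$. If $L<m<T$, then $m<T\le\sigma_m$. Optional stopping applies to \eqref{mart} because $M$ is bounded and $\Xi\ge0$. Between $m$ and $\sigma_m$ it gives
\begin{align*}
u(w)\P(m<T\le\sigma_m)
&=\E[u(w)-u(w-N_m);T>m]+\E\sum_{m\le j<\sigma_m}\Xi(Y_j)\I\{T>j\}\\
&\le\E[1-u(w-N_m)]+\E\sum_{m\le j<\sigma_m}\psi(N_j),
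\end{align*}
where the inequality uses Lemma \ref{lgibbs}. By Lemma \ref{ldescent}, $N_m$ is stochastically dominated by $\pi$. By Lemma \ref{lcoef}(iii) and (iv), the first term is therefore at most $b$. The function $\psi$ is nonincreasing by Lemma \ref{lcoef}(ii), so Lemma \ref{ldescent} bounds the second term by $C\rho\eps^{-1}\E N_m\le C\rho\eps^{-2}$. With \eqref{sizes}, we obtain
\begin{equation}\label{step1}
0\le\P(L<m)-P_m\le C\eps w\eta.
\end{equation}

Next, Lemmas \ref{lrate} and \ref{lrenewal} show that
\begin{align}
|r-\rho|&\le C\rho\eta^{1/4},\label{step2}\\
\big|\P(L<m)-(1-e^{-rm})\big|&\le C\eta^{1/2}(rm\wedge1)+C\eta.\label{step3}
\end{align}
Considering $r\ge\rho/2$ and $r<\rho/2$ separately, we see that $|e^{-rm}-e^{-\lambda}|\le C|r/\rho-1|(\lambda\wedge1)$. Hence \eqref{step1}--\eqref{step3} give
\[
\big|P_m-(1-e^{-\lambda})\big|\le C\eta^{1/4}(\lambda\wedge1)+C\eps w\eta.
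\]
By \eqref{sizes}, $\eps w\eta$ is at most $C\lambda w/(\eps m)$ and also at most $Ce^{-c\eps w}$. Use the first bound if $\lambda\le1$ and the second if $\lambda>1$. This proves \eqref{t1b}.
\end{proof}

We turn to the lemmas.

\begin{lemma}\label{lcoef}
The following hold uniformly for $\alpha_0\le\alpha<1$.
\begin{itemize}
\item[\emph{(i)}] $\zeta-1\asymp\eps$, $\pi_d\asymp\eps\zeta^{-d}$, and $\pi_d=\gamma a(\omega\zeta)\Pi(t\zeta)\zeta^{-d}(1+O(e^{-cd}))$.
\item[\emph{(ii)}] $x_0=0$, $x_{k+1}\ge tx_k\ge0$, and $x_k\asymp\eps s_k$ for $k\ge1$.
\item[\emph{(iii)}] $u$ is nondecreasing with limit $1$, and $u(0)\asymp\eps$. For $k\ge0$ we have $u(k+1)-u(k)\asymp\eps s_k$ and $1-u(k)\le Cs_k$.
\item[\emph{(iv)}] $\rho\asymp\eps^2\eta$, $\pi_d\psi(d)\le C\rho t^d$ and $\eta\le Ce^{-c\eps w}$. If $\eps w\ge1$, then $u(w)\ge c$ and
\[
0\le\sum_d\pi_d(1-u(w-d))\le b\le C\eps w\eta.
\]
\end{itemize}
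\end{lemma}

\begin{proof}
The function $f$ is entire and jointly continuous in $z$ and $\alpha\in[\alpha_0,1]$. We have $f(1)=\alpha$ and $f(\zeta)=1$, where $\zeta=1$ when $\alpha=1$. Also $f'\ge\P(A_1\ge2)\ge c$ on $[0,\infty)$. So $\zeta$ is bounded and continuous in $\alpha$, and $\zeta-1\asymp\eps$.

The series $f(\zeta z)$ is a probability generating function with a positive coefficient of $z$. Hence the entire function $(1-f(\zeta z))/(1-z)$ has no zero in $|z|\le1$; its value at $1$ is $\zeta f'(\zeta)=1/\gamma$. By compactness its reciprocal is analytic and uniformly bounded in a disc $|z|\le1+c$. The same is then true of $g(\zeta z)-\gamma/(1-z)$. Write $g_k=[z^k]g$. Cauchy's estimate, together with $g_k\ge\P(A_1\ge2)^k$, gives
\begin{equation}\label{gk}
g_k\zeta^k=\gamma+O(e^{-ck}),\qquad g_k\asymp\zeta^{-k},\qquad\gamma\asymp1.
\end{equation}

Let $R=ag$ and $\xi=\zeta\wedge q$. By \eqref{gk} and convexity, $1\le B(y)\le R(y)\le1+Cy$ for $0\le y\le\zeta/\sqrt q$. Write
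\[
\Pi(z)=\pi_0\,g(z)W(z),\qquad V(tz)=\frac{v_0H(z)}{1-tz},
\]
where
\[
W(z)=a(\omega z)\prod_{i\ge1}B(t^iz),\qquad H(z)=\prod_{i\ge1}R(t^iz)\prod_{i\ge2}(1-t^iz)^{-1}.
\]
Both series have nonnegative coefficients, and
\begin{equation}\label{WH}
c\le W(0)\le W(\sqrt q\,\zeta)\le C,\qquad 1=H(0)\le H(\sqrt q\,\xi)\le C.
\end{equation}
The normalizations in \eqref{products} now give $\pi_0\asymp v_0\asymp\eps$. Convolving \eqref{gk} with the coefficients of $W$ proves (i).

The sequence $s_k$ has generating function $(1-z/\zeta)^{-1}(1-tz)^{-1}$, and
\begin{equation}\label{sk}
s_{k+1}\ge s_k/\xi,\qquad s_{k+i}\le s_ks_i,\qquad s_k\le2,\qquad\sum_ks_k\le C/\eps.
\end{equation}
For the second inequality, use $s_{k+i}=\zeta^{-i}s_k+t^{k+1}s_{i-1}$ for $i\ge1$, and $t^k\le s_k$. By the first inequality and \eqref{WH}, a series with coefficients $\asymp s_k$ keeps this property when it is multiplied by $H$.

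By \eqref{gk}, the coefficients of $(B-1)/z$ are $\asymp\zeta^{-k}$. So are those of $g-1$, since $g_0-1=1/a(0)-1\ge c$. It follows that $x_k\asymp\eps s_{k-1}\asymp\eps s_k$ for $k\ge1$, and that $[z^k](g(z)-1)V(tz)\asymp\eps s_k$ for $k\ge0$. The series $(1-tz)(B(z)-1)V(tz)$ has nonnegative coefficients and no constant term. This completes (ii).

By \eqref{fe},
\[
\frac{u(k+1)-u(k)}{(t)_k}=[z^k]\Big(\frac{V(z)-V(tz)}z-V(z)\Big)=[z^k](g(z)-1)V(tz)\asymp\eps s_k.
\]
Thus $u$ is nondecreasing and $v_k$ has a limit. By Abel's theorem this limit is
\[
\lim_{z\uparrow1}(1-z)V(z)=R(1)V(t)=1/(t)_\infty.
\]
Hence $u(k)\to1$, and $1-u(k)\le C\eps\sum_{i\ge0}s_{k+i}\le Cs_k$ by \eqref{sk}. This proves (iii).

For $d\le w$, \eqref{sk} gives $\zeta^{-d}s_{w-d}\le\eta$. So $\pi_d\psi(d)\le C\eps^2\eta t^d$, while $\pi_0\psi(0)\asymp\eps^2\eta$. By \eqref{mean}, $\rho\asymp\eps^2\eta$. If $\zeta\le\sqrt q$ then $\eta\le C\zeta^{-w}$, and otherwise $\eta\le(w+1)q^{-w/2}$. In both cases $\eta\le Ce^{-c\eps w}$.

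Now let $\eps w\ge1$. By (iii), $u(w)\ge c\eps\sum_{k<w}\zeta^{-k}\ge c$. We can write
\[
b=\sum_{d\le w}\pi_d\Big(1-\frac{(t)_w}{(t)_{w-d}}u(w-d)\Big)+\sum_{d>w}\pi_d,
\]
which gives the lower bound on $b$. Since $1-(t)_w/(t)_{w-d}\le t^{w-d}\le s_{w-d}$, we also get
\[
b\le C\eps\sum_{d\le w}\zeta^{-d}s_{w-d}+C\zeta^{-w}\le C\eps w\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lstep}
For every $Y\subset[0,w-1]$,
\[
\E[u(w-N_1)\I\{T>1\}\mid Y_0=Y]=u(w-|Y|)-\Xi(Y).
\]
\end{lemma}

\begin{proof}
Let $k=w-|Y|$ and $A=A_1$. Put $\tilde v_l=(1-t^l)v_l$, which vanishes for $l\le0$. By \eqref{fe}, its generating function is
\[
\tilde V(z)=V(z)-V(tz)=zV(z)/a(z).
\]
Suppose that $l$ sites of $[1,w-1]$ are free and that $i$ particles are sent to positive sites. If $i\le l$, none of them overflows with probability $(t)_l/(t)_{l-i}$, and in that event $w-N_1=l-i+1$. If $i>l$, an overflow is certain. In either case the conditional expectation of $u(w-N_1)\I\{T>1\}$ is
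\begin{equation}\label{li}
(t)_l\,\tilde v_{l-i+1}.
\end{equation}

If $0\in Y$, then $l=k$ and $i=A$. The mean of \eqref{li} is $(t)_k[z^{k+1}]a(z)\tilde V(z)=u(k)$, and $\Xi(Y)=0$.

If $0\notin Y$, then $l=k-1$. Given $A$, we have $i=A$ with probability $\omega^A$, and $i=A-1$ otherwise. The mean of \eqref{li} is $(t)_{k-1}$ times the coefficient of $z^k$ in
\[
a(\omega z)\tilde V(z)+\big(a(z)-a(\omega z)\big)\frac{\tilde V(z)}z
=V(z)-a(\omega z)\frac{(1-z)V(z)}{a(z)}=V(z)-B(z)V(tz).
\]
On the other hand, $u(k)=(t)_{k-1}[z^k](V(z)-V(tz))$. The difference is $(t)_{k-1}x_k=\Xi(Y)$.
\end{proof}

In the next three lemmas $\sigma=\min\{j\ge0:N_j=0\}$, and a subscript on $\E$ gives the initial value or the initial law of $N$.

\begin{lemma}\label{ldescent}
If $N_0=0$, then every $N_j$ is stochastically dominated by $\pi$. For any nonincreasing function $\chi\ge0$,
\begin{equation}\label{descent}
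\E_d\sum_{0\le j<\sigma}\chi(N_j)\le\frac{Cd}\eps\sum_k\pi_k\chi(k).
\end{equation}
Moreover, $\E_\pi\sigma\le C\eps^{-2}$ and $\E\tau^2\le C\eps^{-3}$.
\end{lemma}

\begin{proof}
In \eqref{chain}, raising $N_{j-1}$ by one raises $N_j$ by zero or one. So two copies driven by the same variables $(A_j,U_j)$ keep their order, and their distance never increases. This proves the first claim.

Couple copies started at $k\ge1$ and at $1$. Downward steps have size one. The upper copy therefore reaches $k-1$ no later than the lower copy reaches $0$, and until then it collects no larger values of $\chi$. Summing over the descents from $k$ to $k-1$, $1\le k\le d$, shows that the left side of \eqref{descent} is at most $d\,\E_1\sum_{j<\sigma}\chi(N_j)$. A cycle with $A_1\ge2$ visits $1$ before it ends. Hence
\[
\P(A_1\ge2)\,\E_1\sum_{j<\sigma}\chi(N_j)\le\E_0\sum_{j<\tau}\chi(N_j)=\mu\sum_k\pi_k\chi(k),
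\]
and \eqref{descent} follows. Taking $\chi=1$ and using $\sum_dd\pi_d\le C/\eps$ gives the bound on $\E_\pi\sigma$. Finally, $\E\tau(\tau-1)=2\mu\,\E_\pi\sigma$.
\end{proof}

\begin{lemma}\label{lrate}
If $\eps w\ge1$, then $r\le C\rho$ and \eqref{step2} holds.
\end{lemma}

\begin{proof}
Optional stopping in \eqref{mart} at $\tau$ gives the first identity below. Lemma \ref{lgibbs} and \eqref{mean} give the second:
\[
u(w)\P(F)=\E\sum_{j<\tau}\Xi(Y_j)\I\{T>j\},\qquad\mu\rho=\E\sum_{j<\tau}\Xi(Y_j).
\]
Consequently
\begin{equation}\label{gap}
0\le\rho-u(w)r\le\frac1\mu\E\Big[\sum_{j<\tau}\Xi(Y_j);F\Big].
\end{equation}
In particular $r\le C\rho$ and $\P(F)=\mu r\le C\eps\eta$.

Let $J=\sum_{j<\tau}\I\{0\notin Y_j\}$. Given $Y_0,\dots,Y_j$, the increment $N_{j+1}-N_j$ has mean $-\eps+a(\omega)\I\{0\notin Y_j\}$ and variance at most $C$. Stop the associated martingale at $\tau$. Since $N_\tau=N_0=0$, this gives $\E(\eps\tau-a(\omega)J)^2\le C\mu$. By Lemma \ref{ldescent}, $\E J^2\le C/\eps$. The Cauchy--Schwarz inequality then yields
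\[
\E[J;F]\le C\eta^{1/2}.
\]

Fix an integer $D\ge0$. The terms with $N_j>D$ contribute at most $\sum_{d>D}\pi_d\psi(d)\le C\rho t^D$ to the right side of \eqref{gap}. If $N_j\le D$, then $\Xi(Y_j)\le q^Dx_w\I\{0\notin Y_j\}$ by Lemma \ref{lcoef}(ii). Also $x_w/\mu=\pi_0x_w\le C\rho$. Therefore
\[
\rho-u(w)r\le C\rho\,(q^{-D}+q^D\eta^{1/2}).
\]
As $\eta\le2$, we can choose $D$ with $q^D\asymp\eta^{-1/4}$. Since $(1-u(w))r\le C\rho\eta$, this proves \eqref{step2}.
\end{proof}

The last lemma compares a waiting time with its equilibrium version. This is a standard device in exponential approximation; see \citet{PR11}.

\begin{lemma}\label{lrenewal}
If $\eps w\ge1$, then \eqref{step3} holds.
\end{lemma}

\begin{proof}
In the two-sided stationary version of the process, the starting times of bad cycles form a stationary renewal process on the integers, with intensity $r$. Let $\tau^F$ have the law of $\tau$ given $F$, let $\sigma$ have its law under $\pi$, and take both independent of $L$. The gaps of the renewal process are distributed as $\tau^F+L$, and its first point in $[0,\infty)$ is distributed as $\sigma+L$. Thus $Q(j)=\P(\sigma+L\ge j)$ satisfies $Q(0)=1$ and
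\begin{equation}\label{Q}
Q(j)-Q(j+1)=r\,\P(\tau^F-1+L\ge j)\le r,\qquad j\ge0.
\end{equation}

Let $\kappa=\lceil2\E_\pi\sigma\rceil$, so that $\P(\sigma\le\kappa)\ge1/2$. By \eqref{Q}, $L$ falls in a given set of $\ell$ consecutive integers with probability at most $2r(\ell+\kappa)$. So for any nonnegative integer variable $X$ independent of $L$,
\begin{equation}\label{shift}
0\le\P(X+L\ge j)-\P(L\ge j)\le2r(\E X+\kappa).
\end{equation}
By Lemmas \ref{ldescent} and \ref{lrate},
\[
r\kappa\le C\eta,\qquad r\,\E\tau^F=\frac{\E[\tau;F]}\mu\le\Big(\frac{r\,\E\tau^2}\mu\Big)^{1/2}\le C\eta^{1/2}.
\]
Apply \eqref{shift} with $X=\sigma$ and with $X=\tau^F-1$. Together with \eqref{Q}, this gives
\[
|Q(j)-\P(L\ge j)|\le C\eta,\qquad|Q(j+1)-(1-r)Q(j)|\le Cr\eta^{1/2}.
\]
Iterating the second bound, $|Q(m)-(1-r)^m|\le C\eta^{1/2}(rm\wedge1)$. Finally, $|(1-r)^m-e^{-rm}|\le Cr(rm\wedge1)$ and $r\le C\eta$.
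\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $\pi_*=\gamma a(\omega\zeta)\Pi(t\zeta)$. By \eqref{rho} and Lemma \ref{lcoef}(i),
\begin{equation}\label{rhosum}
\rho=\pi_*\zeta^{-w}(t)_{w-1}\sum_{k=0}^{w-1}(t\zeta)^kv_k\big(1+O(e^{-c(w-k)})\big).
\end{equation}
By Lemma \ref{lcoef}(iii), $c\eps\le v_k\le C\eps(k+1)$ and $(t)_\infty v_k\to1$.

If $\zeta\le\zeta_1<q$, the sum in \eqref{rhosum} is $V(t\zeta)(1+O(e^{-cw}))$, with constants that depend on $\zeta_1$ but not on $\alpha$. Since $\Pi(t)=1/B(1)=\eps/a(\omega)$ and $V(t)=\eps/(t)_\infty$, we have $\pi_*(t)_\infty V(t\zeta)=K$. This gives the first line of \eqref{t2a} and its uniformity.

If $\zeta=q$, the sum is asymptotic to $w/(t)_\infty$, and $\pi_*=\gamma a(\omega q)$. If $\zeta>q$, dominated convergence and \eqref{fe} give
\[
q^w\rho=\sum_{d=1}^w\pi_d(q^d-1)(t)_{w-1}v_{w-d}\to\Pi(q)-1=B(q)-1.
\]

As $\eps\to0$ we have $\zeta\to1$, and by \eqref{WH} the three ratios in \eqref{K} tend to $1$. Also $\gamma=1/(\zeta f'(\zeta))\sim1/f'(1)=2/a''(1)$. \qed

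\subsection{Proof of Theorem \ref{t3}}

In this subsection we display the dependence of $P_m$, $\rho$, $\lambda$ and $b$ on the Poisson mean.

\begin{proof}[Proof of Theorem \ref{t3}]
Conditioning on the total number of rows gives
\[
P_m(\beta)=\sum_k\P(\Poi(\beta m)=k)\,p_{k,m}.
\]
Since $p_{k,m}$ is nondecreasing in $k$, for every $\beta\in(0,1)$ we have
\begin{equation}\label{depois}
p_{n,m}\le\frac{P_m(\beta)}{\P(\Poi(\beta m)\ge n)}\le\frac{\lambda(\beta)+b(\beta)}{\P(\Poi(\beta m)\ge n)}.
\end{equation}
A Poisson variable with integer mean $n$ has median $n$ \citep{Ch94}. Taking $\beta=\alpha$ proves (a).

In (b) we have $w/(\eps m)\le\delta^2$. So part (a) and the bound on $b$ in Theorem \ref{t1} give $p_{n,m}\le C(\lambda\wedge1)$. This implies \eqref{t3b} if $\eps w<2$, or if $\delta$ exceeds any fixed positive constant. We may therefore assume that $\eps w\ge2$ and that $\delta$ is small. Let
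\[
h=2\sqrt{\log(1/\delta)/m},\qquad\Delta=e^{-c\eps w}+\delta\sqrt{\log(1/\delta)}.
\]
Then $h/\eps\le hw=2\delta\sqrt{\log(1/\delta)}$ is small. Hence $|\beta-\alpha|\le h$ implies $\beta\ge\alpha_0/2$ and $\eps/2\le1-\beta\le2\eps$. By Lemma \ref{llip}, $\lambda(\beta)=\lambda(1+O(hw))$, and Theorem \ref{t1} gives
\begin{equation}\label{near}
P_m(\beta)=(1-e^{-\lambda})(1+O(\Delta)),\qquad|\beta-\alpha|\le h.
\end{equation}

By the Chernoff bound, $\P(\Poi((\alpha+h)m)<n)\le e^{-h^2m/2}=\delta^2$. Thus \eqref{depois} gives
\[
p_{n,m}\le P_m(\alpha+h)/(1-\delta^2).
\]
For $k\ge n$,
\[
\frac{\P(\Poi((\alpha-h)m)=k)}{\P(\Poi(\alpha m)=k)}=(1-h/\alpha)^ke^{hm}\le e^{-h^2m/(2\alpha)}\le\delta^2.
\]
Splitting the sum for $P_m(\alpha-h)$ at $k=n$, we obtain
\[
P_m(\alpha-h)\le p_{n,m}+\delta^2P_m(\alpha).
\]
These two bounds and \eqref{near} prove \eqref{t3b}.
\end{proof}

\begin{lemma}\label{llip}
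In Case 1, for $\alpha_0\le\alpha\le\beta<1$,
\[
\Big|\log\frac{\rho(\beta)}{\rho(\alpha)}\Big|\le Cw(\beta-\alpha)+2\log\frac{1-\alpha}{1-\beta}.
\]
\end{lemma}

\begin{proof}
Call a power series \emph{regular} if its coefficients $c_k(\alpha)\ge0$ satisfy
\[
c_k(\alpha)\le c_k(\beta)\le e^{3k(\beta-\alpha)/\alpha_0}c_k(\alpha)
\]
whenever $\alpha_0\le\alpha\le\beta<1$. Regularity is preserved by sums, products, coefficientwise limits and the substitutions $z\mapsto t^iz$. The series $e^{\alpha z}$, $e^{\alpha\omega z}$ and $1/(1-z)$ are regular. So is
\[
\varphi(z)=\sum_{k\ge1}z^k\sum_{l>k}\frac{\alpha^l}{l!},
\]
because the logarithmic derivative of its $k$th coefficient lies between $0$ and $1+(k+1)/\alpha$. We have
\[
B(z)=\frac{e^{\alpha\omega z}}{1-\varphi(z)},\qquad R(z)=a(z)g(z)=\frac{e^{\alpha z}}{1-\varphi(z)}.
\]
Hence $\Pi/\pi_0$ and $V/v_0$ are regular. By \eqref{rho}, replacing $\alpha$ by $\beta$ multiplies $\rho/(\pi_0v_0)$ by a factor between $1$ and $e^{3w(\beta-\alpha)/\alpha_0}$.

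It remains to consider
\[
\frac{\eps^2}{\pi_0v_0}=a(\omega)\prod_{i\ge1}B(t^i)R(t^i).
\]
Since $\varphi(1)=1-\eps e^\alpha<1$, we have $\varphi(y)\le y\le1/2$ for $0\le y\le t$. On this range the derivatives of $\log B(y)$ and $\log R(y)$ with respect to $\alpha$ are $O(y)$. So the logarithm of the last display is uniformly Lipschitz in $\alpha$, and the lemma follows.
\end{proof}

\subsection{Proof of Corollary \ref{c1}}

By Lemma \ref{lpivot}, $p_{n,m}$ is nonincreasing in $w$.

For (i), it is therefore enough to take $w=\lfloor\kappa w_*\rfloor$ with $\kappa>0$ fixed and $\kappa\ne1$. By Lemma \ref{lcoef}(iv), $\lambda=m^{1-\kappa+o(1)}$. The relative error in \eqref{t3b} tends to zero, and (i) follows.

For (ii), suppose first that $x$ is finite. Then $\eps w\sim\frac12\log(\eps^2m)\to\infty$ and $\delta=\eps w/\sqrt{\eps^2m}\to0$. By Theorem \ref{t2}, $\lambda\sim2\eps^2m\zeta^{-w}\to e^{-x}$, and \eqref{t3b} applies. Since $\log\zeta\to0$, every finite $x$ is attained by some sequence of integer widths. The cases $x=\pm\infty$ then follow by monotonicity.

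For (iii), let $\eps_0=(\Lambda+2\log\Lambda-\log2+x)/(2w)$ and $n=\lceil m(1-\eps_0)\rceil$. The probability in question is $1-p_{n,m}$. Here $\eps=\eps_0+O(1/m)\to0$ and $\eps^2m=(\eps w)^2e^\Lambda\to\infty$. Moreover,
\[
w\log\zeta=2\eps_0w+O(\Lambda^2/w+w/m),\qquad
\log(2\eps^2m)=\Lambda+2\log\Lambda-\log2+o(1).
\]
The difference tends to $x$, so (ii) applies. \qed

\section{Discussion}

Theorem \ref{t1} has vanishing relative error throughout the range $\eps^{-1}\ll w\ll\eps m$, whereas Theorem \ref{t3}(b) requires $w\ll\sqrt m$. We expect a restriction of this kind to be necessary when $\zeta<q$. A typical dependence then uses a surplus of order $w$ rows, which should be noticeably harder to find among a fixed total once $w$ is comparable to $\sqrt m$. The bound \eqref{depois} remains valid for all $w$ and can be minimized over $\beta$. We have not proved a matching asymptotic formula for fixed $n$ in that range.

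We have considered only whether a dependence occurs. The number of redundant rows is also of interest, because it is closely tied to the false positive rate of the homogeneous ribbon filter of \citet{DiW21}. One bad cycle can contain several redundant rows, so a compound Poisson limit is the natural conjecture in the critical window. To identify the clump sizes one would need an analogue of Lemma \ref{lstep} for the process in which overflowing particles are discarded.

The bumped ribbon of \citet{DHSW22} operates at loads slightly above one, and removes selected rows to restore independence. At such loads the chain \eqref{chain} has no stationary law, and the formulas of Section 2 do not apply. It would be interesting to find the exact leading constant in its space overhead.

\end{document}
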